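\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

\title[Shortest Vectors in Lattices from Number Fields]
{On Shortest Vectors in Lattices from Number Fields with Few Complex Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short elementary proof of the theorem of Dubickas, Sha and Shparlinski which determines the minimum distance of the lattice of integers of a number field with few complex embeddings. The proof uses the norm of a single algebraic integer and the inequality $u\le e^{u-1}$. It applies in every degree, as soon as the proportion of real embeddings is at least $3/5$. This improves the proportion $0.828$ obtained by Dubickas.
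\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Consider a number field $\K$ of \emph{signature} $(s,t)$ and degree $n=s+2t$, with ring of integers $\Z_\K$. We write $\sigma_1,\ldots,\sigma_s$ for its real embeddings and $\tau_1,\overline\tau_1,\ldots,\tau_t,\overline\tau_t$ for the non-real ones. The map
$$
\alpha\mapsto\bigl(\sigma_1(\alpha),\ldots,\sigma_s(\alpha),\tau_1(\alpha),\ldots,\tau_t(\alpha)\bigr)
$$
takes $\Z_\K$ to a lattice $\Lambda_\K$ in $\R^s\times\CC^t\cong\R^n$, and the image of $\alpha$ has squared length
$$
\|\alpha\|_\K^2=\sum_{i=1}^s\sigma_i(\alpha)^2+\sum_{j=1}^t|\tau_j(\alpha)|^2 .
$$
For the role of such lattices in the theory of sphere packings, see~\cite{LiTs,Tsfas}.

The \emph{minimum distance} $d(\Lambda_\K)$ is the least value of $\|\alpha\|_\K$ over all non-zero $\alpha\in\Z_\K$. Following Dubickas, Sha and Shparlinski~\cite{DSS}, we put
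$$
m(\K)=\frac{d(\Lambda_\K)^2}{s+t}.
$$
Since $\|1\|_\K^2=s+t$, we always have $m(\K)\le1$, with equality precisely when $1$ gives a shortest non-zero vector of $\Lambda_\K$.

The main theorem of~\cite{DSS}, namely~\cite[Theorem~3.3]{DSS}, asserts that $m(\K)=1$ if $s$ is sufficiently large and
\begin{equation}\label{eq:DSS}
t\le0.096\sqrt{s/\log s}.
\end{equation}
Its proof estimates the discriminant of $\alpha$ by means of an inequality of Schur. The elements lying in proper subfields of $\K$ then require a case analysis, which also uses a theorem of Smyth~\cite{Smyth} on totally real algebraic integers.

Subsequently, Dubickas~\cite{Dub} has shown that $\|\alpha\|_\K^2>s+t$ for all $\alpha\in\Z_\K\setminus\{0,\pm1\}$, and hence $m(\K)=1$, under the much weaker condition
\begin{equation}\label{eq:Dub}
s\ge0.828\,n.
\end{equation}
The argument of~\cite{Dub} passes through a lower bound for the Mahler measure of algebraic numbers with many real conjugates; see Garza~\cite{Garza} for such a bound.

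\subsection{Point of view}

Here we use neither discriminants nor Mahler measures. For $\alpha\in\Z_\K\setminus\{0,\pm1\}$, the norm of $\alpha^{16}(\alpha^2-1)^3$ is a non-zero integer, and we bound each of its factors directly in terms of the corresponding summand of $\|\alpha\|_\K^2$. As the norm is taken from $\K$, it does not matter which subfield $\alpha$ generates.

The underlying idea is not new: it is the method of auxiliary functions, which Smyth~\cite{Smyth} has applied to power means of totally real algebraic integers. Products of powers of $|x|$ and $|x^2-1|$ appear in the proof by H\"ohn and Skoruppa~\cite{HoSk} of Schinzel's height bound. The closest argument to ours is H\"ohn's proof~\cite{Hohn} of Garza's bound, in which such a product is compared with $\max\{1,|x|\}$, separately on $\R$ and on $\CC$. Our contribution is to compare it with $e^{2cx^2}$ on $\R$ and with $e^{c|x|^2}$ on $\CC$, which produces $\|\alpha\|_\K^2$ at once, and to choose exponents for which both comparisons follow from $u\le e^{u-1}$.

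\subsection{Outline of the main results}

In Theorem~\ref{thm:main} we prove that $m(\K)=1$ whenever
$$
s\ge3t,\qquad\text{or, equivalently,}\qquad s\ge 0.6\,n.
$$
This range contains both~\eqref{eq:DSS} and~\eqref{eq:Dub}. The whole argument consists of Lemma~\ref{lem:P} and the proof in Section~\ref{sec:few}, and relies on none of the works cited above.

The remaining material only puts the result in context. In Section~\ref{sec:many} we recall an example from~\cite{DSS} which shows that $3t$ cannot be replaced by $2t$, and in Section~\ref{sec:num} we look at fields of small degree. We end with a question about the signatures in between.

\section{Preliminaries}

Throughout, we set
$$
P(x)=x^{16}(x^2-1)^3.
$$

\begin{lemma}\label{lem:P}
For all $x\in\R$ and $z\in\CC$, we have
$$
|P(x)|\le2^{-11}e^{10x^2-5}\qquad\text{and}\qquad|P(z)|\le2^83^3e^{5|z|^2-10}.
$$
\end{lemma}

\begin{proof}
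From $u\le e^{u-1}$ we get
\begin{equation}\label{eq:uv}
u^8v^3\le e^{8u+3v-11}\qquad(u,v\ge0).
\end{equation}
If $x^2\le1$, then~\eqref{eq:uv} with $u=2x^2$ and $v=2(1-x^2)$ reads
$$
2^{11}|P(x)|\le e^{10x^2-5}.
$$
If $x^2>1$, then~\eqref{eq:uv} with $u=x^2/2$ and $v=2(x^2-1)$ gives
$$
2^{-5}|P(x)|\le e^{10x^2-17}<2^{-16}e^{10x^2-5},
$$
because $e^3>2^4$. This proves the first bound. For the second, we use $|z^2-1|\le|z|^2+1$ and apply~\eqref{eq:uv} with $u=|z|^2/2$ and $v=(|z|^2+1)/3$, obtaining
\[
2^{-8}3^{-3}|P(z)|\le u^8v^3\le e^{5|z|^2-10}.\qedhere
\]
\end{proof}

\section{Main results}

\subsection{Fields with few complex embeddings}
\label{sec:few}

\begin{theorem}\label{thm:main}
Let $\K$ be any number field, of signature $(s,t)$. Then, for every $\alpha\in\Z_\K\setminus\{0,\pm1\}$,
\begin{equation}\label{eq:main}
\|\alpha\|_\K^2>1.26\,s+0.23\,t.
\end{equation}
In particular, if $s\ge3t$, then $m(\K)=1$, and the minimum distance of $\Lambda_\K$ is attained only at $\pm1$.
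\end{theorem}

\begin{proof}
Since $P(\alpha)$ is a non-zero element of $\Z_\K$, its norm from $\K$ to $\Q$ is a non-zero integer. Hence, by Lemma~\ref{lem:P},
\begin{align*}
1\le|\Nm_\K(P(\alpha))|&=\prod_{i=1}^s|P(\sigma_i(\alpha))|\prod_{j=1}^t|P(\tau_j(\alpha))|^2\\
&\le\left(2^{-11}e^{-5}\right)^s\left(2^{16}3^6e^{-20}\right)^te^{10\|\alpha\|_\K^2}.
\end{align*}
Taking logarithms, we find that
$$
10\|\alpha\|_\K^2\ge(5+11\log2)\,s+(20-16\log2-6\log3)\,t.
$$
As $0.693<\log2<0.694$ and $\log3<1.099$, the two coefficients exceed $12.6$ and $2.3$, respectively, which gives~\eqref{eq:main}.

If $s\ge3t$, then $0.26\,s\ge0.77\,t$, and so~\eqref{eq:main} yields
\[
\|\alpha\|_\K^2>s+t=\|{\pm1}\|_\K^2.\qedhere
\]
\end{proof}

We now recover~\cite[Theorem~3.3]{DSS}, with no need for $s$ to be large.

\begin{cor}\label{cor:DSS}
If the signature $(s,t)$ of a number field $\K$ satisfies $s\ge2$ and $t\le0.096\sqrt{s/\log s}$, then $m(\K)=1$.
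\end{cor}

\begin{proof}
For $s\ge2$ we have $s\log s>1$, that is, $\sqrt{s/\log s}<s$. Thus $t<s/3$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Fields with more complex embeddings}
\label{sec:many}

The factor $3$ in the condition $s\ge3t$ is the smallest possible integer. This follows from~\cite[Table~4.1 and Lemma~2.9]{DSS}; we include a proof for completeness.

\begin{prop}\label{prop:sharp}
For each $t\ge1$ there is a number field $\K$ of signature $(2t,t)$ with
$$
m(\K)\le\frac{3\sqrt5-1}{6}=0.951367\ldots.
$$
\end{prop}

\begin{proof}
Let $\xi$ be the positive root of $x^4+x^2-1$, and put $\F=\Q(\xi)$. The number $\xi^2=(\sqrt5-1)/2$ has the negative conjugate $-(\sqrt5+1)/2$, so it is not a square in $\Q(\sqrt5)$. Therefore, $\F$ is a quartic field of signature $(2,1)$, its largest totally real subfield is $\Q(\sqrt5)$, and
\begin{equation}\label{eq:xi}
\|\xi\|_\F^2=2\cdot\frac{\sqrt5-1}{2}+\frac{\sqrt5+1}{2}=\frac{3\sqrt5-1}{2}.
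\end{equation}

Choose a prime $p\ne5$ with $p\equiv1\pmod{2t}$, and let $\E$ be the subfield of degree $t$ of the $p$-th cyclotomic field. It is Galois over $\Q$, totally real and unramified at $5$. Hence $\E\cap\F=\Q$, and $\K=\E\F$ has degree $t$ over $\F$. Each embedding of $\F$ has $t$ extensions to $\K$, and, as $\E$ is totally real, these are real exactly when the original embedding is. So $\K$ has signature $(2t,t)$ and $\|\xi\|_\K^2=t\|\xi\|_\F^2$. Dividing by $3t$ and using~\eqref{eq:xi}, we obtain the result.
\end{proof}

\section{Numerical examples}
\label{sec:num}

For the quartic number $\xi$ above, the two sides of~\eqref{eq:main} are $2.854\ldots$ and $2.75$, so the bound is within four per cent of the truth for the signature $(2,1)$.

Theorem~\ref{thm:main} covers the signatures $(3,1)$ and $(4,1)$, for which the equality $m(\K)=1$ has been established in~\cite[Theorems~4.3(ii) and~4.4(ii)]{DSS} by a computer search. The other signatures with $st>0$ and $n\le6$ are $(1,1)$, $(2,1)$, $(1,2)$ and $(2,2)$, and for each of them~\cite[Tables~4.1 and~4.2]{DSS} provide a field with $m(\K)<1$. Thus, for $st>0$ and $n\le6$, the condition $s\ge3t$ describes exactly the signatures which force $m(\K)=1$.

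\section{Concluding question}

Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} say nothing about whether $m(\K)=1$ in the range $2t<s<3t$, whose first signature is $(5,2)$.

\begin{quest}
Does every number field $\K$ of signature $(s,t)$ with $s>2t$ satisfy $m(\K)=1$?
\end{quest}

\end{document}
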